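\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newtheorem{hyp}[tho]{Assumption}
\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Splitting schemes for the absorbed Langevin equation]
{Exact Convergence Rate of Splitting Schemes for the Absorbed Langevin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric splitting schemes for the kinetic Langevin equation absorbed when the position leaves a smooth bounded domain. The whole boundary is characteristic, so the classical error analysis of killed diffusions does not apply. We first describe the absorbed semigroup near grazing boundary points. We then construct a non-adapted coupling under which the positions are accurate to order $3/2$, even for schemes of strong order one. Combining the two, we prove that the absorbed law converges in total variation with order $3/2$, and we identify the leading error term. The order is exact for BAOAB, ABOBA, UBU and exact sampling, and a universal shift of the boundary removes the leading term. The same order holds for the quasi-stationary distribution and the exit rate.
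\end{abstract}

\maketitle

\section{Introduction}

The simulation of a diffusion absorbed at the boundary of a domain is well understood when the noise acts across the boundary. If the exit is tested only at the grid times, the Euler scheme with stepsize $h$ has weak order $1/2$ under uniform ellipticity \cite{Go00}. In \cite{GM04}, this order is shown to be exact for hypoelliptic diffusions under a non-characteristic boundary condition. The authors of \cite{GM10} identify the leading error term for elliptic diffusions and remove it by moving the boundary by a multiple of $\sqrt h$, which extends the continuity corrections of \cite{Si79,BGK97}. Strong errors of exit times are studied in \cite{BGG17}.

The non-characteristic condition fails at every boundary point in the standard model of escape from a metastable state in molecular dynamics, namely the Langevin equation stopped according to its position \cite{LRR1,LRR2}. Integrators for a reflecting boundary are analysed in \cite{LST}. For an absorbing boundary, as far as we know, the following questions are open.

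\textit{{\rm(i)} What is the exact convergence rate of the absorbed law, and is there a continuity correction?}

\textit{{\rm(ii)} At what rate do the numerical quasi-stationary distribution and exit rate converge?}

We answer both for the equation
\begin{equation}\label{SDE}
\ud q=p\,\ud t,\qquad \ud p=F(q)\,\ud t-\gamma p\,\ud t+\sigma\,\ud W_t .
\end{equation}
Here $F=-\nabla U$, $\gamma,\sigma>0$, and $W$ is a $d$-dimensional Brownian motion. The solution $X=(q,p)$ is absorbed at the first time $\tau_0$ at which $q$ leaves a domain $\mathcal O\subset\R^d$. We put $D=\mathcal O\times\R^d$ and denote by $y(q)$ the signed distance to $\partial\mathcal O$, positive in $\mathcal O$.

The usual symmetric splittings can be written in one form. Let $\alpha,\beta,\omega$ be nonnegative $1$-periodic step functions with mean one, invariant under $u\mapsto1-u$, and let $\bar\alpha,\bar\beta,\bar\omega$ be their primitives vanishing at $0$. For $h=T/N$ and $t_n=nh$, the numerical solution $X_n=(Q_n,P_n)$ is the value at time $t_n$ of the solution of
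\begin{equation}\label{scheme}
\left\{\begin{aligned}
\ud Q&=\alpha(t/h)P\,\ud t,\\
\ud P&=\beta(t/h)F(Q)\,\ud t-\gamma\,\omega(t/h)P\,\ud t+\sigma\,\ud W_{h\bar\omega(t/h)},
\end{aligned}\right.
\end{equation}
with $X_0=X(0)$. For example, BAOAB \cite{LM13} is obtained by switching on $\beta,\alpha,\omega,\alpha,\beta$, one at a time, on five equal parts of the period. Exact sampling of \eqref{SDE} is the case $\alpha=\beta=\omega=1$. Our results involve the scheme only through
\[
a=\int_0^1\big(\bar\alpha(u)-\tfrac12\big)^2\omega(u)\,\ud u\in[0,\tfrac14].
\]
One has $a=0$ for BAOAB and ABOBA, $a=1/12$ for UBU, BUB and exact sampling, and $a=1/4$ for OBABO.

For question (i), we allow the boundary to be moved inwards by $\theta\sigma h^{3/2}$, $\theta\in\R$, and compare the measures on $D$ given by
\begin{align*}
\pi_T(f)&=\E[f(X(T));\,\tau_0>T],\\
\pi_T^{h,\theta}(f)&=\E\big[f(X_N);\ y(Q_n)>\theta\sigma h^{3/2}\text{ for }1\le n<N,\ Q_N\in\mathcal O\big].
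\end{align*}

\begin{tho}\label{main}
Let Assumptions \ref{A1}--\ref{A2} hold and $T>0$. There exist a number $\kappa(a)$ depending only on $a$, and a finite positive measure $\Lambda$ on $D$ depending neither on the scheme nor on $\theta$, such that
\[
\big\|\pi_T^{h,\theta}-\pi_T-(\kappa(a)-\theta)h^{3/2}\Lambda\big\|_{TV}=o(h^{3/2}),\quad\text{as }h\to0 .
\]
The measure $\Lambda$ is equivalent to the Lebesgue measure on $D$. The function $\kappa$ is nonincreasing, and $\kappa(1/12)>0$.
\end{tho}

Thus the error is $O(h^{3/2})$ for every scheme \eqref{scheme}, and the choice $\theta=\kappa(a)$ makes it $o(h^{3/2})$ for every dimension, domain, potential and friction. For $a\le1/12$, the unshifted scheme overestimates survival and has order exactly $3/2$. The constant is given by \eqref{kappa}, an analogue of the formula of \cite{AGP95} for Brownian motion. We have no closed form for it, and we do not determine its sign for $a>1/12$.

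There are two difficulties. First, solutions of the Kolmogorov equation are only H\"older continuous at grazing boundary points \cite{HJV14,KW26}, so the usual Taylor expansion of the weak error is not available. Second, BAOAB, ABOBA and OBABO have strong order one \cite{SZ21}, so the natural coupling is too coarse. We therefore reflect the Brownian motion in a family of directions, each supported on two consecutive steps, which reduces the position error to a local noise of size $h^{3/2}$. A further small shift makes the two endpoints equal. This last step is a finite-dimensional form of a technique of \cite{HW96}, applied to a Langevin splitting in \cite{CHS}, in which a strong approximation inherits the non-degeneracy of the exact solution. Changes of coupling are used to improve pathwise rates of other schemes in \cite{AJK14,Da14}.

For question (ii), let $\nu$ be the quasi-stationary distribution of \eqref{SDE} in $D$ and $\lambda$ its exit rate, so that $\PP_\nu(X(t)\in\cdot\,,\tau_0>t)=e^{-\lambda t}\nu$. On bounded Borel functions on $D$, define
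\[
\mathcal K_hf(x)=\E_x[f(X_1);\,y(Q_1)>\theta\sigma h^{3/2}],
\]
and write its spectral radius as $e^{-\lambda_hh}$.

\begin{tho}\label{qsd}
Let Assumption \ref{A1} hold, $\theta\ge0$ and $h=1/N$. For small $h$, there is a unique probability measure $\nu_h$ with $\nu_h\mathcal K_h=e^{-\lambda_hh}\nu_h$. Moreover,
\[
\|\nu_h-\nu\|_{TV}\le Ch^{3/2},\qquad
\lambda_h=\lambda-(\kappa(a)-\theta)\lambda'h^{3/2}+o(h^{3/2}),
\]
where $\lambda'>0$ depends neither on the scheme nor on $\theta$.
\end{tho}

The paper is organized as follows. Section \ref{S2} contains the assumptions and the known results that we use. Section \ref{S3} treats the exact solution near the grazing set, and Section \ref{S4} constructs the coupling. Theorems \ref{main} and \ref{qsd} are proved in Sections \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

Dividing $(q,p)$ by $\sigma$, we assume from now on that $\sigma=1$. We write $x=(q,p)$, $x^\flat=(q,-p)$, $\langle p\rangle=1+|p|$, and
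\[
\mu(\ud x)=e^{-2\gamma U(q)-\gamma|p|^2}\ud q\,\ud p .
\]
The norm $\|\cdot\|_{TV}$ is dual to the supremum norm. The constants $c,C>0$ do not depend on $h$ and may vary between lines.

\subsection{Main assumptions}

\begin{hyp}\label{A1}
The set $\mathcal O$ is open, bounded and connected, with $C^\infty$ boundary. The potential $U$ is smooth and bounded together with all its derivatives.
\end{hyp}

Any smooth potential can be brought to this form by changing it away from $\overline{\mathcal O}$, which does not affect the absorbed process.

\begin{hyp}\label{A2}
The initial value $X(0)\in D$ is independent of $W$. It is either deterministic or has a bounded density with respect to $\mu$.
\end{hyp}

Fix $r_0>0$ such that $y$ is smooth on the tube $\{|y|\le r_0\}$ and, if $X(0)$ is deterministic, $y(q(0))>2r_0$. In the tube, let $v(x)=\nabla y(q)\cdot p$. Since $|\nabla y|=1$, along $X$ we have
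\begin{equation}\label{normal}
\ud y=v\,\ud t,\qquad\ud v=b\,\ud t+\ud B,\qquad|b|\le C\langle p\rangle^2,
\end{equation}
with $B$ a real Brownian motion. The grazing set is $\Gamma=\{y=v=0\}$. Let $z\in\Gamma$ consist of the projection of $q$ on $\partial\mathcal O$ and the tangential part of $p$. In the coordinates $(z,y,v)$ we have $\mu(\ud x)=J\mu_\Gamma(\ud z)\,\ud y\,\ud v$, where $J$ is bounded, continuous and equal to $1$ on $\Gamma$, and $\mu_\Gamma$ has Gaussian tails.

\subsection{The absorbed semigroup}
For $|m|\le r_0/4$, put
\[
\tau_m=\inf\{t\ge0:y(q(t))\le m\},\qquad S_t^mf(x)=\E_x[f(X(t));\tau_m>t].
\]
By \cite[Theorems 2.19 and 2.20]{LRR1}, $S^m_t$ has a transition density which is jointly continuous and positive for $t>0$ and both arguments in $\{y>m\}$. For $t\le T$, this density and that of the free process are at most
\begin{equation}\label{gauss}
Ct^{-2d}\exp\Big(-\frac c{t^3}\Big|q'-q-\frac{1-e^{-\gamma t}}\gamma p\Big|^2-\frac ct|p'-e^{-\gamma t}p|^2\Big).
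\end{equation}
By \cite[Proposition 2.8]{LRR1}, $v<0$ almost surely at time $\tau_m$. Hence the minimum of $y$ over $[0,t]$ has no atom at $m$. Using monotonicity in $m$, we see that
\begin{equation}\label{cont}
(m,t,x)\mapsto S_t^m(x,\cdot)\ \text{ is continuous in total variation on }\{t>0,\ y>m\}.
\end{equation}

The dynamics is reversible for $\mu$ up to $x\mapsto x^\flat$. Consequently,
\[
\PP(X(t)\in\ud x,\tau_m>t)=w_m(t,x^\flat)\mu(\ud x),\qquad w_m(t+s,\cdot)=S^m_sw_m(t,\cdot).
\]
Here $w_m(t,\cdot)=S^m_tg$ if $X(0)$ has law $g(x^\flat)\mu(\ud x)$. If $X(0)=x_0$, then $w_m(t,x)$ is a constant times the absorbed density from $x$ to $x_0^\flat$. In both cases, by \eqref{gauss}, $w_m(t,\cdot)$ is bounded for each $t>0$, and it is bounded on the tube uniformly in $t\in(0,T]$. These bounds are uniform in $m$.

By \cite[Section 2.3]{LRR2}, the quasi-stationary distribution $\nu$ exists and is unique. There is a function $\phi\in C_b(\overline D)$, positive in $D$ and zero on $\{y=0,v\le0\}$, such that $S^0_t\phi=e^{-\lambda t}\phi$, $\nu(\phi)=1$ and
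\begin{equation}\label{gap}
\|e^{\lambda t}S_t^0f-\nu(f)\phi\|_\infty\le Ce^{-ct}\|f\|_\infty .
\end{equation}
By reversibility and uniqueness, $\nu$ is proportional to $\phi(x^\flat)\mu(\ud x)$.

\subsection{The Kolmogorov diffusion}
Let $\ud Y=V\ud t$ and $\ud V=\ud B$, with initial point $x=(Y_0,V_0)\in\mathbb H:=(0,\infty)\times\R$. Call $\rho=\max(Y_0^{1/3},|V_0|)$ the size of $x$, and let $\tau$ be the first zero of $Y$. It is proved in \cite{GJW99} (see also \cite[Section 1.2]{DW15}) that
\begin{equation}\label{GJW}
\lim_{t\to\infty}t^{1/4}\PP_x(\tau>t)=H(x),
\end{equation}
where $H$ is continuous and positive on $\mathbb H$ and $H(r^3Y,rV)=r^{1/2}H(Y,V)$. We set $H=0$ outside $\mathbb H$. The survival probability, and hence $H$, is nondecreasing in both coordinates. Comparison with the point $(\rho^3,\rho)$, scaling and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{flat}
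\PP_x(\tau>t)\le C\rho^{1/2}t^{-1/4},\qquad
\E_x\sup_{s\le\tau\wedge t}|W_s|^k\le C_k\rho^{1/2}t^{k/2-1/4},
\end{equation}
for $k\ge1$ and any Brownian motion $W$ of the filtration. Statements close to the next lemma are in \cite{GJW99,DW15,BDW}; we derive the form that we need.

\begin{lem}\label{kol}
{\rm(a)} $\E_x[H(Y_t,V_t);\tau>t]=H(x)$.

{\rm(b)} There is an absolutely continuous probability measure $\mathfrak m$ on $\mathbb H$ such that
\[
\mathfrak m_t^x:=t^{1/4}\PP_x\big((t^{-3/2}Y_t,t^{-1/2}V_t)\in\cdot\,,\tau>t\big)\to H(x)\mathfrak m
\]
in total variation as $t\to\infty$, locally uniformly in $x\in\mathbb H$.

{\rm(c)} For each $K>0$, $\E_x[H(Y_t-K,V_t);\tau>t]\to H(x)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Part (a) follows from the Markov property, \eqref{GJW}, \eqref{flat} and dominated convergence.

The Markov property at time $t/2$ and \eqref{flat} show that the measures $\mathfrak m^x_t$, $t\ge1$, have bounded densities and bounded moments, locally uniformly in $x$. Thus both $\mathfrak m_t^x$ and $H\mathfrak m_t^x$ are tight in $\mathbb H$. Under the Doob transform by $H$, the process $(e^{-3u/2}Y_{e^u},e^{-u/2}V_{e^u})$, $u\ge0$, is a homogeneous Markov process with marginals $H\mathfrak m^x_{e^u}/H(x)$. Its kernels are equivalent to the Lebesgue measure and continuous in total variation, by the results of \cite{LRR1} on the intervals $(0,R)$, $R\to\infty$, which also hold for $\gamma=0$. By tightness it has an invariant probability measure. By Doob's theorem \cite{KS15}, the marginals converge to it in total variation, locally uniformly in $x$ by continuity of the kernels. Dividing by $H$ on compact sets and using tightness gives (b).

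Finally, by tightness and homogeneity, the ratio $H(Y_t-K,V_t)/H(Y_t,V_t)\le1$ tends to $1$ in probability under the transform. This is (c).
\end{proof}

\section{Absorbed Langevin equation}\label{S3}

In this section we show that, near $\Gamma$, the absorbed semigroup behaves like a multiple of $H$. Sharp regularity and finer expansions in a fixed domain are proved by PDE methods in \cite{KW26}. We need the level $m$ and the test function to vary, and we give probabilistic proofs.

\subsection{Decay at the grazing set}

\begin{lem}\label{decay}
Let $u(t,x)$ be either $S^m_tf(x)$ with $|f|\le1$, or $w_m(t,x)$. For $|m|\le r_0/4$, $m<y(q)\le r_0/2$ and $0<t\le T$,
\[
|u(t,x)|\le C\langle p\rangle\rho^{1/2}t^{-1/4},\qquad\rho=\max\big((y(q)-m)^{1/3},|v(x)|\big).
\]
\end{lem}

\begin{proof}
\textit{Step 1.} Let $\ud Y=V\ud t$ and $\ud V=b_t\,\ud t+\ud B$, where $b$ is progressively measurable, $|b|\le b_0$, and the initial point has size $\rho$. Let $T_r$ be the first time at which $\max(|Y_t|^{1/3},|V_t|,\sqrt t)\ge r$, and let $G(r)=\PP(T_r<\tau)$. We claim that
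\begin{equation}\label{G}
G(r)\le C(\rho/r)^{1/2}\qquad\text{for }r\le c/b_0 .
\end{equation}
Suppose first that $b=0$ and $\rho\le r/2$, and allow any starting time in $[0,r^2/4]$. If $T_r<\tau$, then either the process survives for a further time $3r^2/4$, or $V$ moves by $r/4$ before that time and before $\tau$. So \eqref{G} follows from \eqref{flat}.

In general, let $\QQ$ be the Girsanov measure which removes $b$. Put $r_k=2^{-k}r$, and let $\mathcal E_k$ be the density of $\PP$ with respect to $\QQ$ at time $T_{r_k}$. Since $\mathcal E_k=1$ when $r_k\le\rho$,
\[
G(r)=\QQ(T_r<\tau)+\sum_{k\ge0:\,r_k>\rho}\E_\QQ\big[(\mathcal E_k-\mathcal E_{k+1})\,\QQ(T_r<\tau\mid\mathcal F_{T_{r_k}})\big].
\]
The conditional probability is at most $C(r_k/r)^{1/2}\one_{\{T_{r_{k+1}}<\tau\}}$. As $T_{r_k}\le r_k^2$, the conditional mean of $|\mathcal E_k/\mathcal E_{k+1}-1|$ given $\mathcal F_{T_{r_{k+1}}}$ is at most $Cb_0r_k$. Hence
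\[
r^{1/2}G(r)\le C\rho^{1/2}+Cb_0\sum_{k\ge0}r_k\,r_{k+1}^{1/2}G(r_{k+1}).
\]
Taking the supremum over $r\le c/b_0$, with $c$ small, proves \eqref{G}. In particular, $\PP(\tau>s)\le C\rho^{1/2}s^{-1/4}$ for $s\le c^2/b_0^2$.

\textit{Step 2.} Start $X$ at $x$. Let $\zeta=\inf\{s:|p(s)-p|\ge1\}$ and $s_*=\min(t/2,c\langle p\rangle^{-4})$. For small $c$, the position stays in the tube up to time $\zeta\wedge s_*$. By \eqref{normal}, Step 1 applies with $b_0=C\langle p\rangle^2$ to $(Y,V)=(y-m,v)$, continued without drift after $\zeta\wedge s_*$. If $\zeta\le\tau\wedge s_*$, then $|W|$ reaches $1/2$ by time $\tau\wedge s_*$. Doob's inequality gives
\begin{equation}\label{zeta}
\PP(\zeta\le\tau\wedge s_*)\le C\E[\tau\wedge s_*]\le C\rho^{1/2}s_*^{3/4}.
\end{equation}
Therefore $\PP_x(\tau_m>\zeta\wedge s_*)\le C\rho^{1/2}s_*^{-1/4}\le C\langle p\rangle\rho^{1/2}t^{-1/4}$. We conclude by stopping the martingale $u(t-s,X(s))\one_{\{\tau_m>s\}}$ at $\zeta\wedge s_*$, since $u$ is bounded on the tube.
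\end{proof}

\subsection{Expansion at the grazing set}

\begin{lem}\label{expand}
For $t\in(0,T)$ and $z\in\Gamma$, there is a finite positive measure $f\mapsto c_f(t,z)$, equivalent to the Lebesgue measure on $D$, with the following property. Let $m_j\to0$, $t_j\to t$, $x_j\to z$, $r_j\downarrow0$, and let $f_j\to f$ weak-$*$ in $L^\infty(\R^{2d})$. If
\[
\big(r_j^{-3}(y(q_j)-m_j),\,r_j^{-1}v(x_j)\big)\to\hat x\in\mathbb H,
\]
then $r_j^{-1/2}S^{m_j}_{t_j}f_j(x_j)\to c_f(t,z)H(\hat x)$.
\end{lem}

\begin{proof}
Assume $|f_j|\le1$ and omit the index $j$ until Step 2. Let $q_*$ be the point of $\{y=m\}$ nearest to $q$, and put $\mathbf n=\nabla y(q)$ and $p_*=p-(\mathbf n\cdot p)\mathbf n$. Let $X^0$ solve \eqref{SDE} from $x$ with $F=0$ and $\gamma=0$. Then $(Y,V)=(\mathbf n\cdot(q^0-q_*),\mathbf n\cdot p^0)$ is a Kolmogorov diffusion started at $(y(q)-m,v(x))$, independent of the tangential components. Put
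\[
u(s,\cdot)=S^m_{t-s}f,\qquad A(s)=\E[u(s,X^0(s));\tau>s].
\]

\textit{Step 1.} We show that, for some $s_0>0$ and all large $j$,
\begin{equation}\label{duhamel}
|A(s)-A(0)|\le Cr^{1/2}s^{1/48},\qquad r^2\le s\le s_0 .
\end{equation}
Let $\varrho=\sqrt s$ and $\epsilon=1/12$. Call a state $(q',p')$ at time $s'\le2s$ central if
\[
|p'-p_*|\le\varrho^{1-\epsilon},\qquad|q'-q_*-s'p_*|\le\varrho^{3-\epsilon}.
\]
By \eqref{flat} with large $k$, the probability that $\tau>s$ and $X^0(s)$ is not central is at most $Cr^{1/2}\varrho$. Started from a central state at time $s$, both $X$ and $X^0$ satisfy these inequalities with an additional factor $3$ up to time $2s$, except with probability $O(\varrho^2)$. In that region $|q'-q_*|\le C\varrho^2$. Hence $y-m$ and $Y$ differ there by at most $e:=C\varrho^4$, and $|u|\le C\varrho^{(1-\epsilon)/2}$ by Lemma \ref{decay}.

Let $x'$ be central at time $s$, with $Y>e$. We compare
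\[
u(s,x')=\E_{x'}[u(2s,X(s));\tau_m>s]\quad\text{and}\quad\E_{x'}[u(2s,X^0(s));\tau>s].
\]
By Girsanov's theorem, the laws of $X$ and $X^0$, stopped on leaving the region, differ by at most $C\varrho$ in total variation. In the region, the two absorption rules agree unless $\min_{[0,s]}Y\in[-e,e]$.

To bound the probability of this event, rescale time to $[0,1]$, so that $e$ becomes $C\varrho$. When $Y$ first reaches $C\varrho$, its velocity is nonpositive. If this happens before time $1-\varrho^{1/3}$, then by monotonicity and \eqref{flat}, $Y$ stays above $-C\varrho$ with probability at most $C\varrho^{1/6-1/12}$. If it happens later, then $|Y_1|\le C\varrho^{1/3-\epsilon}$, which has probability at most $C\varrho^{1/4}$. So the two expectations differ by at most $C\varrho^{(1-\epsilon)/2+1/12}=C\varrho^{1/2+1/24}$.

We also have $\PP(\tau>s)\le Cr^{1/2}\varrho^{-1/2}$. By the Markov property at $s/2$, $\PP(\tau>s,Y_s\le e)\le Cr^{1/2}\varrho^{1/2}$. Altogether,
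\[
|A(2s)-A(s)|\le Cr^{1/2}\varrho^{1/24}.
\]
The same comparison, started at $x$ at time $0$, gives \eqref{duhamel} for $r^2\le s\le2r^2$, because $Y_0\ge cr^3>e$. Summing over dyadic times proves \eqref{duhamel}.

\textit{Step 2.} Fix $s$ and let $j\to\infty$. By Lemma \ref{kol}(b), $r_j^{-1/2}\PP(X^0(s)\in\cdot\,,\tau>s)$ converges in total variation to $H(\hat x)\mathfrak m_{s,z}$. Here $\mathfrak m_{s,z}$ is $s^{-1/4}$ times the product of $\mathfrak m$, scaled to time $s$, and a Gaussian law in the tangential variables. By \eqref{cont}, $u_j(s,\cdot)\to S^0_{t-s}f$ almost everywhere. Thus
\[
r_j^{-1/2}A_j(s)\to H(\hat x)c_f^s,\qquad c_f^s:=\mathfrak m_{s,z}(S^0_{t-s}f).
\]
By \eqref{duhamel}, $c^s_f$ has a limit $c_f(t,z)$ as $s\to0$, with
\begin{equation}\label{cauchy}
|c_f(t,z)-c^s_f|\le Cs^{1/48}\|f\|_\infty,
\end{equation}
and the asserted convergence holds. Being a limit in total variation, $f\mapsto c_f(t,z)$ is an absolutely continuous positive measure on $D$.

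\textit{Step 3.} Let $f\ge0$ be nonzero on a subset of $D$ of positive measure. Take $m=0$ and a point $x'$ near $z$ such that $(y/\varrho^3,v/\varrho)$ lies in a fixed compact subset of $\mathbb H$. We use $\QQ$, $\zeta$ and $(Y,V)$ from the proof of Lemma \ref{decay}, with a small fixed $s_*$. Lemma \ref{kol}(b) and \eqref{zeta}, which also holds under $\QQ$, give for small $\varrho$
\[
\QQ(\tau>s_*,\,\zeta>s_*,\,Y_{s_*}\ge cs_*^{3/2})\ge\varrho^{1/2}(cs_*^{-1/4}-Cs_*^{3/4})\ge c\varrho^{1/2}.
\]
The Girsanov density and its inverse have all moments. By H\"older's inequality, the same event has $\PP$-probability at least $c\varrho^{1/2+1/48}$. On this event $X(s_*)$ lies in a compact subset of $D$, where $S^0_{t-s-s_*}f\ge c$. Hence $S^0_{t-s}f(x')\ge c\varrho^{1/2+1/48}$. Integrating with $\varrho=\sqrt s$ yields $c_f^s\ge cs^{1/96}$. For small $s$, \eqref{cauchy} then shows that $c_f(t,z)>0$.
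\end{proof}

By \eqref{cont}, $w_{m_j}(t/2,\cdot)\to w_0(t/2,\cdot)$ weak-$*$. Therefore Lemma \ref{expand} also gives
\begin{equation}\label{expandw}
r_j^{-1/2}w_{m_j}(t_j,x_j)\to c^*(t,z)H(\hat x),\qquad c^*(t,z)>0 .
\end{equation}
By Lemma \ref{decay}, $c^*$ and $c_f$ with $|f|\le1$ are bounded by $C\langle p\rangle t^{-1/4}$.

\section{Splitting schemes}\label{S4}

The constants in this section depend on the law of $X(0)$ only through its moments.

\subsection{A modified equation}
Define a $1$-periodic, piecewise affine function $\chi$ by $\chi(\bar\omega(u))=\bar\alpha(u)-\bar\omega(u)$ wherever $\omega(u)>0$. By symmetry,
\begin{equation}\label{sym}
\int_0^1g_1\bar g_2\,\ud u=\tfrac12\qquad\text{for all }g_1,g_2\in\{\alpha,\beta,\omega\}.
\end{equation}
Thus $\int_0^1\chi\,\ud u=0$ and $\int_0^1(u-\frac12+\chi)^2\ud u=a$. Let $\tilde X=(\tilde q,\tilde p)$ solve
\begin{equation}\label{mod}
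\ud\tilde q=\tilde p\,\ud t-h\chi(t/h)\,\ud W_t,\qquad
\ud\tilde p=(F(\tilde q)-\gamma\tilde p)\,\ud t+\ud W_t,\qquad\tilde X(0)=X(0).
\end{equation}

\begin{lem}\label{order2}
For every $r\ge2$, $\max_{n\le N}\|X_n-\tilde X(t_n)\|_{L^r}\le C_rh^2$.
\end{lem}

\begin{proof}
Start from $(q,p)$ and put $F_0=F(q)-\gamma p$. Iterating the integral equations and using \eqref{sym}, we find that one step of \eqref{scheme} and one step of \eqref{mod} both have components
\begin{gather*}
q+hp+\tfrac{h^2}2F_0+\int_0^h\big(h-s-h\chi(s/h)\big)\ud W_s,\\
p+hF_0+\tfrac{h^2}2\big(\nabla F(q)p-\gamma F_0\big)+\int_0^h\big(1-\gamma(h-s)\big)\ud W_s,
\end{gather*}
up to remainders with mean $O(\langle p\rangle^2h^3)$ and $L^r$ norm $O(\langle p\rangle^2h^{5/2})$. We now argue as in the fundamental theorem on mean-square convergence \cite{MT04}. Let $R_n$ be the difference of the two steps started from $X_n$. The moments of $X_n$ are bounded, so Burkholder's inequality gives $\max_n|\sum_{k<n}R_k|=O(h^2)$ in $L^r$. Since the noise is additive, the one-step flow of \eqref{mod} minus the identity is pathwise $Ch$-Lipschitz. The discrete Gronwall lemma finishes the proof.
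\end{proof}

\subsection{Reflection of the noise}
In $L^2[0,T]$, with norm $\|\cdot\|$, consider the kernels
\[
k_t(s)=\frac{1-e^{-\gamma(t-s)}}\gamma\one_{\{s<t\}},\quad
k^h_t(s)=k_t(s)-h\chi(s/h)\one_{\{s<t\}},\quad l(s)=e^{-\gamma(T-s)}.
\]
Write $W(g)=\int_0^Tg\,\ud W$. Then
\begin{equation}\label{volterra}
\begin{aligned}
q(t)&=q(0)+k_t(0)p(0)+\int_0^tk_t(s)F(q(s))\,\ud s+W(k_t),\\
p(T)&=l(0)p(0)+\int_0^Tl(s)F(q(s))\,\ud s+W(l).
\end{aligned}
\end{equation}
The process $\tilde X$ satisfies the same equations with $W(k_t^h)$ in place of $W(k_t)$. The distance $\|k^h_t-k_t\|$ is of order $h$ unless $\chi=0$, but an orthogonal map reduces it. From now on, $\delta=h^{1/6}$.

\begin{lem}\label{reflect}
There are orthogonal operators $\mathcal R=\mathcal R_h$ on $L^2[0,T]$, and a function $\ell$ of bounded variation supported in $[-1,1]$, such that $g_t=\mathcal Rk_t^h-k_t$ satisfies
\begin{gather*}
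\|g_t\|\le Ch^{3/2},\qquad\Big\|\int_0^tg_s\,\ud s\Big\|\le Ch^{5/3},\qquad\|g_T\|+\|\mathcal Rl-l\|\le Ch^{7/4},\\
\|g_{t_n}-h\ell(\cdot/h-n)\|\le Ch^{7/4}\quad\text{for }\delta\le t_n\le T-\delta .
\end{gather*}
The function $\ell$ depends only on $\chi$, and $\ell=0$ if $\chi=0$.
\end{lem}

\begin{proof}
If $\chi=0$, take $\mathcal R=I$. Otherwise let $\chi_0=\|\chi\|_{L^2[0,1]}$ and $\hat\chi=\chi/\chi_0$.

\textit{Step 1.} We have
\[
\Big|\chi_0+2\int_0^1u\hat\chi\,\ud u\Big|=\Big|\int_0^1\hat\chi\,\big[(u-\tfrac12+\chi)+(u-\tfrac12)\big]\ud u\Big|\le\sqrt a+\frac1{\sqrt{12}}<1 .
\]
So there is an angle $\psi$ with $\sin2\psi=-\chi_0-2\int_0^1u\hat\chi\,\ud u$. The periodic functions $\chi_+=\cos\psi+\hat\chi\sin\psi$ and $\chi_-=\sin\psi-\hat\chi\cos\psi$ are orthonormal on a period. For any angle $\psi'$, the integer translates of
\[
e^{\psi'}=\sin\psi'\,\chi_+\one_{[0,1)}-\cos\psi'\,\chi_-\one_{[-1,0)}
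\]
are therefore orthonormal. For $\mathsf e=e^\psi$, direct computation gives
\begin{equation}\label{emom}
\int\mathsf e\,\ud u=0,\qquad\int u\,\mathsf e\,\ud u=-\frac{\chi_0}2,\qquad\int\chi\,\mathsf e\,\ud u=\chi_0,\qquad\sum_{j\in\mathbb Z}\mathsf e(\cdot-j)=\hat\chi .
\end{equation}
Since $\int e^{\psi'}\ud u=\sin(\psi'-\psi)$, we can choose $\psi'=\psi+O(h)$ such that $e^{\psi'}$ is orthogonal to $u\mapsto\exp(\gamma hu)$. Then $\int e^{\psi'}\ud u=\gamma h\chi_0/2+O(h^2)$. Define
\[
\mathsf e_j=h^{-1/2}e^{\psi'}(\cdot/h-j),\qquad\mathcal R_1g=g-2\sum_{j=1}^{N-1}\langle\mathsf e_j,g\rangle\mathsf e_j .
\]
The operator $\mathcal R_1$ is orthogonal and $\mathcal R_1l=l$. If $t_{j+1}\le t$, then
\[
\langle\mathsf e_j,k^h_t\rangle=\gamma^{-1}\langle\mathsf e_j,1\rangle-h\langle\mathsf e_j,\chi(\cdot/h)\rangle=-\tfrac12\chi_0h^{3/2}+O(h^{5/2}).
\]
At most two other coefficients are nonzero, and they are $O(h^{3/2})$. By the last identity in \eqref{emom}, the reflection cancels the term $-h\chi$ in $k_t^h$, except near $0$ and near $t$. More precisely,
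\begin{equation}\label{R1}
\mathcal R_1k^h_t-k_t=\varepsilon_0+\ell_t+O(h^2)\quad\text{uniformly on }[0,T],
\end{equation}
where $\varepsilon_0=-h\chi_0\mathsf e(\cdot/h)\one_{[0,h)}$, $|\ell_t|\le Ch$, and $\ell_t$ is supported in $[t-2h,t+2h]$. For $1\le n<N$ we have $\ell_{t_n}=h\ell(\cdot/h-n)$, with
\[
\ell=-\chi_0\,\mathsf e\,\one_{[-1,0)}+2\,\mathsf e\int_{-1}^0(u+\chi)\,\mathsf e\,\ud u .
\]

\textit{Step 2.} It remains to remove $\varepsilon_0$ and $\varepsilon_1:=\ell_T$. Choose $\eta_0$ affine on $[0,\delta]$ and zero elsewhere, with $\int\eta_0\,\ud s=\gamma$ and $\int\eta_0(s)\exp(\gamma s)\,\ud s=0$. Let $\eta_1$ be its translate to $[T-\delta,T]$. Then $\|\eta_i\|\le C\delta^{-3/2}$, $\langle\eta_i,l\rangle=0$ and $|\langle\eta_i,k_t\rangle|\le C$. Moreover,
\[
\langle\eta_0,k_t\rangle=1\ \ (t\ge\delta),\qquad\langle\eta_1,k_t\rangle=0\ \ (t\le T-\delta),\qquad\langle\eta_1,k_T\rangle=1 .
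\]
The operator $\mathcal Ag=\sum_{i=0,1}(\langle\varepsilon_i,g\rangle\eta_i-\langle\eta_i,g\rangle\varepsilon_i)$ is antisymmetric, with norm at most $Ch^{5/4}$. Set $\mathcal R=\exp(\mathcal A)\mathcal R_1$. Since $\|\varepsilon_i\|_{L^1}\le Ch^2$ and $h^2\delta^{-3/2}=h^{7/4}$, we obtain in $L^2$
\[
g_t=(1-\langle\eta_0,k_t\rangle)\varepsilon_0+\ell_t-\langle\eta_1,k_t\rangle\varepsilon_1+O(h^{7/4}),\qquad\mathcal Rl=l+O(h^{7/4}).
\]
All the claims follow. For the time integral, we use $|\int_0^t\ell_s\,\ud s|\le Ch^2$ and $\delta h^{3/2}=h^{5/3}$.
\end{proof}

\subsection{A coupling with equal endpoints}

\begin{pro}\label{couple}
The numerical solution and the pair $(X,W)$ in \eqref{SDE} can be defined on one probability space, with the same initial value, so that outside an event of probability $O(h^{8/5})$,
\begin{gather*}
X_N=X(T),\qquad\max_{n\le N}|Q_n-q(t_n)|\le h^{3/2-1/100},\\
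|Q_n-q(t_n)-h^{3/2}Z_n|\le h^{8/5}\quad\text{for }\delta\le t_n\le T-\delta,
\end{gather*}
where $Z_n=h^{-1/2}W(\ell(\cdot/h-n))$.
\end{pro}

\begin{proof}
\textit{Step 1.} Drive \eqref{SDE} by $W$. Drive \eqref{scheme} and \eqref{mod} by the Brownian motion $\tilde W$ defined by $\tilde W(g)=W(\mathcal Rg)$. In this step, all $O$-terms are in $L^r$ for every $r$, uniformly in $t$.

By \eqref{volterra}, Lemma \ref{reflect} and Gronwall's lemma, $\tilde q(t)-q(t)=O(h^{3/2})$. Write $\tilde q(t)-q(t)=W(g_t)+R_t$. Then
\[
R_t=\int_0^tk_t(s)\nabla F(q(s))\big(W(g_s)+R_s\big)\ud s+O(h^3).
\]
The function $s\mapsto k_t(s)\nabla F(q(s))$ has derivative at most $C\langle p(s)\rangle$. A pathwise integration by parts shows that the term containing $W(g_s)$ is $O(h^{5/3})$. So $R_t=O(h^{5/3})$. In the same way, $\tilde p(T)-p(T)=O(h^{5/3})$.

By Lemma \ref{order2} and Markov's inequality, outside an event of probability $O(h^k)$ for every $k$, we have $|X_N-X(T)|\le h^{1.66}$, and the two bounds on $Q_n$ hold with an additional factor $1/2$.

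\textit{Step 2.} Fix a small $T_0>0$. Let $\varsigma_1,\varsigma_2$ be an orthonormal basis of the span of the restrictions of $k_T$ and $l$ to $[T-T_0,T]$. The vector $\xi=(W(\varsigma_1),W(\varsigma_2))\in\R^{2d}$ is standard Gaussian. Condition on $X(0)$ and on the part of $W$ independent of $\xi$, and write $X(T)=\Phi(\xi)$ and $X_N=\Phi_h(\xi)$.

Both driving paths are affine in $\xi$, with bounded coefficients. Hence the derivatives of $\Phi$ and $\Phi_h$ of each positive order have deterministic bounds independent of $h$. In \eqref{volterra}, the derivative in $\xi$ of the two noise terms is $\mathrm{diag}(T_0^{3/2}I,T_0^{1/2}I)$ times a matrix with bounded inverse. The force terms contribute $O(T_0^{7/2})$ and $O(T_0^{5/2})$, respectively. For small $T_0$, it follows that $\Phi$ is a global diffeomorphism whose inverse has bounded derivatives.

Thus $\Psi=\Phi^{-1}\circ\Phi_h-\mathrm{id}$ has bounded derivatives, and $\PP(|\Psi(\xi)|>h^{1.65})=O(h^k)$ for every $k$. Let $R=3\sqrt{\log(1/h)}$. On the ball of radius $R+2$, the Gaussian density exceeds $h^6$ for small $h$. By Fubini's theorem, except on a set of conditioning data of probability $O(h^2)$, the part of this ball where $|\Psi|>h^{1.65}$ contains no ball of radius $h^2$. Then $|\Psi|\le2h^{1.65}$ on the ball of radius $R+1$. Interpolation with a derivative of high order gives $|\nabla\Psi|\le Ch^{8/5}$ on the ball of radius $R$.

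On that ball $\mathrm{id}+\Psi$ is injective. By a change of variables, the law of $\xi'=\xi+\Psi(\xi)$ is within $O(h^{8/5})$ of the standard Gaussian law in total variation. Let $W'$ be $W$ with $\xi$ replaced by $\xi'$. The solution of \eqref{SDE} driven by $W'$ ends at $\Phi(\xi')=X_N$. Its path and the variables $Z_n$ change by at most $C|\Psi(\xi)|$. Finally, by maximal coupling, $W'$ equals a Brownian motion independent of $X(0)$ outside an event of probability $O(h^{8/5})$. We take this Brownian motion as the new $W$.
\end{proof}

\section{Convergence in total variation}\label{S5}

We use the coupling of Proposition \ref{couple}. Write $y_n=y(q(t_n))$, and put
\[
M=\min_{t\le T}y(q(t)),\qquad E_h=\{y(Q_n)>\theta h^{3/2}\text{ for }1\le n<N\}.
\]
For $|f|\le1$ vanishing outside $D$,
\begin{equation}\label{err}
\pi_T^{h,\theta}(f)-\pi_T(f)=\E\big[f(X(T))(\one_{E_h}-\one_{\{M>0\}})\big]+O(h^{8/5}).
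\end{equation}

\subsection{Critical steps}
Let $\mathrm{osc}_n$ be $h^{-1/2}$ times the oscillation of $W$ on $[t_{n-1},t_{n+1}]$. Since $\ell$ has bounded variation, $|Z_n|\le C\,\mathrm{osc}_n$. Let $\mathcal G$ be the event that the conclusions of Proposition \ref{couple} hold and that $\sup_t|p(t)|$ and $\max_n\mathrm{osc}_n$ are at most $h^{-1/100}$. Then $\PP(\mathcal G^c)=O(h^{8/5})$. For $1\le n<N$, set
\[
K_n=\begin{cases}C_0(1+\mathrm{osc}_n),&\delta\le t_n\le T-\delta,\\C_0h^{-1/100},&\text{otherwise}.\end{cases}
\]
Choose $C_0$ so large that, on $\mathcal G$,
\begin{equation}\label{Kn}
|y(Q_n)-y_n|+(|Z_n|+|\theta|+1)h^{3/2}\le\tfrac12K_nh^{3/2},
\end{equation}
and such that $v$ oscillates by at most $\frac12K_nh^{1/2}$ on $[t_{n-1},t_{n+1}]$ whenever $|y_n|\le r_0/2$. We call $n$ \emph{critical} if
\[
M>-K_nh^{3/2}\quad\text{and}\quad y_n\le K_nh^{3/2}.
\]

On $\mathcal G\cap\{y_N>0\}$, the two indicators in \eqref{err} can differ only if there is a critical index. Indeed, if $M>0$ and the scheme is absorbed at step $n$, then $n$ is critical by \eqref{Kn}. If $M\le0$ and $E_h$ holds, the minimum is attained at an interior time, where $v=0$. For $t_n$ within distance $h$ of that time,
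\[
-\tfrac12K_nh^{3/2}<y_n\le M+\tfrac12K_nh^{3/2},
\]
so $n$ is critical.

Let $\mathcal B_1(K)$ be the event that some critical index has $K_n>K$. Let $\mathcal B_2(K,L)$ be the event that there are a critical index with $K_n\le K$ and a time $t$ with $|t-t_n|\ge Lh/3$ and $y(q(t))\le Kh^{3/2}$.

\begin{lem}\label{crit}
For every $K\ge0$,
\begin{gather*}
\limsup_{h\to0}h^{-3/2}\PP(\mathcal G\cap\mathcal B_1(K))\le Ce^{-cK^2},\\
\lim_{L\to\infty}\limsup_{h\to0}h^{-3/2}\PP(\mathcal G\cap\mathcal B_2(K,L))=0 .
\end{gather*}
\end{lem}

\begin{proof}
Suppose that $\mathcal G$ holds and that $n$ is critical with $K_n\le K'$, where $1\le K'\le Ch^{-1/100}$. Comparing $y_n$ with $y_{n\pm1}\ge M$ bounds $v$ at $t_n$. It follows that $X(t_{n-1})$, $X(t_n)$ and $X(t_{n+1})$ lie in
\[
\mathcal Q(K')=\{|y|\le4K'h^{3/2},\ |v|\le3K'h^{1/2}\}.
\]
Note that $\int_{\mathcal Q(K')}\langle p\rangle^2\ud\mu\le CK'^2h^2$. We apply the Markov property at $t_{n\pm1}$, and Lemma \ref{decay} with $m=-K'h^{3/2}$ to $w_m(t_{n-1},\cdot)$ and $S^m_{T-t_{n+1}}1$. As $\mathrm{osc}_n$ is independent of the past of $t_{n-1}$ and has Gaussian tails,
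\[
\PP(\mathcal G,\ n\text{ critical},\ K_n\le K',\ \mathrm{osc}_n\ge u)\le\frac{CK'^3h^{5/2}e^{-cu^2}}{(t_n(T-t_n))^{1/4}} .
\]
For $n=1$ or $n=N-1$, a constant bound replaces one use of Lemma \ref{decay} and gives the same estimate. The indices with $t_n\notin[\delta,T-\delta]$ contribute $O(h^{3/2-3/100}\delta^{3/4})=o(h^{3/2})$ in total. For the other indices, we sum over $n$ and over dyadic ranges of $K_n$. This proves the first claim.

Now put $m=Kh^{3/2}$ and $s=Lh/3$. The part of $\mathcal B_2$ with $t>t_n$ has probability at most
\[
\sum_n\int_{\mathcal Q(K)}w_{-m}(t_n,x^\flat)\,S_s^{-m}\big(S^{-m}_{T-t_n-s}1-S^m_{T-t_n-s}1\big)(x)\,\mu(\ud x),
\]
where $\delta\le t_n\le T-\delta$. On time intervals of length $O(h)$, the rescaled process $(h^{-3/2}y,h^{-1/2}v)$ converges to the Kolmogorov diffusion. By Lemmas \ref{decay} and \ref{expand} and dominated convergence, the upper limit of $h^{-3/2}$ times this sum is at most
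\[
C_K\int_{(0,5K]\times[-3K,3K]}\E_x\big[H(Y_{L/3},V_{L/3})-H(Y_{L/3}-2K,V_{L/3});\,\tau>L/3\big]\ud x .
\]
This tends to zero by Lemma \ref{kol}(a),(c). By reversibility, the part with $t<t_n$ is treated in the same way, with the roles of $w_{\pm m}$ and $S^{\pm m}1$ exchanged.
\end{proof}

Taking $K=0$, we already obtain
\begin{equation}\label{upper}
\PP\big(y_N>0,\ \one_{E_h}\ne\one_{\{M>0\}}\big)\le Ch^{3/2},\qquad\|\pi_T^{h,\theta}-\pi_T\|_{TV}\le Ch^{3/2}.
\end{equation}

\subsection{The leading term}
We first define the Kolmogorov diffusion seen from its minimum. Let $(Y,V)$ be a Kolmogorov diffusion on $[-L,L]$, $L\ge1$, with $Y_{-L}=0$ and with $V_{-L}$ distributed according to the Lebesgue measure. Put $\hat Y=Y-\min Y$. The time of the minimum is almost surely unique. Weight the paths by
\[
H(\hat Y_{-L},-V_{-L})\,H(\hat Y_L,V_L)\,\one_{\{\operatorname{argmin}Y\in[0,1)\}} .
\]
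By Lemma \ref{kol}(a) and time reversal, the resulting measures for $(\hat Y,V)$ are consistent in $L$. Their common mass $c_0$ is positive. It is finite because $V$ must vanish in $[0,1)$. After division by $c_0$, they define a process $(\hat Y,V)$ indexed by $\R$. Set
\begin{equation}\label{kappa}
\Xi_L=\min_{|k|<L}\Big(\hat Y_k+\int\ell(u-k)\,\ud V_u\Big),\qquad\Xi=\inf_L\Xi_L,\qquad\kappa=\E\,\Xi,
\end{equation}
where $k$ runs over the integers. The term $k=0$ is integrable, so $\kappa\in[-\infty,\infty)$. It depends only on $\chi$. Finally, put
\[
\Lambda(f)=c_0\int_0^T\!\!\int_\Gamma c^*(t,z^\flat)\,c_f(T-t,z)\,\mu_\Gamma(\ud z)\,\ud t .
\]
By Section \ref{S3}, $\Lambda$ is finite and equivalent to the Lebesgue measure on $D$.

\medskip
\textit{Proof of Theorem \ref{main}.}
By weak-$*$ compactness, it suffices to treat test functions $0\le f_h\le1$, vanishing outside $D$, which converge weak-$*$ to some $f$ along a sequence $h\to0$. Note that $\Lambda(f_h)\to\Lambda(f)$.

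\textit{Step 1.} Fix $K>0$ and an integer $L>3$. Let $[t_{n^\circ},t_{n^\circ+1})$ contain the first time at which $M$ is attained. Put $\tilde y_k=y_k+h^{3/2}\nabla y(q(t_k))\cdot Z_k$ and
\[
\Delta_\theta=\one_{\{|M|\le Kh^{3/2},\ \delta/2\le t_{n^\circ}\le T-\delta/2\}}\Big(\one_{\{\tilde y_k>\theta h^{3/2}\text{ for }|k-n^\circ|<L\}}-\one_{\{M>0\}}\Big).
\]
For $\epsilon\in(0,1)$ and small $h$, we claim that
\begin{equation}\label{sandwich}
\Delta_{\theta+\epsilon}\le\one_{E_h}-\one_{\{M>0\}}\le\Delta_{\theta-\epsilon}\quad\text{on }(\mathcal G\cap\{y_N>0\})\setminus(\mathcal B_1\cup\mathcal B_2).
\end{equation}
If there is no critical index, all three terms vanish, by the argument following \eqref{Kn}. Otherwise there is a critical index $n$ with $K_n\le K$. Then $-Kh^{3/2}<M\le Kh^{3/2}$, and all times with $y\le Kh^{3/2}$ lie within $Lh/3$ of $t_n$. In particular, the first indicator in $\Delta_{\theta\pm\epsilon}$ equals one.

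An index $k$ that violates one of the three discrete survival conditions has $y_k\le\frac12K_kh^{3/2}$. It must have $K_k\le K$, since otherwise it would be critical and $\mathcal B_1$ would occur. Hence $|k-n^\circ|<L$ and $\delta\le t_k\le T-\delta$. For such $k$, Proposition \ref{couple} gives $y(Q_k)=\tilde y_k+O(h^{8/5})$. This proves \eqref{sandwich}.

\textit{Step 2.} We decompose $\E[f_h(X(T))\Delta_\theta]$ according to the value $n$ of $n^\circ$. Let $m$ be the minimum of $y$ on the window $[t_n-Lh,t_n+Lh]$. Up to a null set, $n^\circ=n$ means that $m$ is attained in $[t_n,t_{n+1})$ and that $y>m$ outside the window. By the Markov property at both ends of the window, the $n$th term equals
\[
\int\E_x\Big[I\cdot w_m(t_n-Lh,x^\flat)\,S^m_{T-t_n-Lh}f_h(X(2Lh))\Big]\mu(\ud x).
\]
Here the window has been translated to $[0,2Lh]$. The factor $I$ is the difference of the two survival indicators in the window, times the indicator that $|m|\le Kh^{3/2}$ and that $m$ is attained in $[Lh,(L+1)h)$. At a total cost $o(h^{3/2})$, we may also require $|p|\le h^{-1/100}$ in the window.

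Use the coordinates $x=(z,h^{3/2}Y,h^{1/2}V)$. If $I\ne0$, then $v$ vanishes in the window. So, throughout the window, $h^{-3/2}|y|$ and $h^{-1/2}|v|$ are at most $C_{K,L}$ times one plus the rescaled oscillation of $W$. By Lemma \ref{decay}, the expectation is bounded in absolute value by
\[
Ch^{1/2}\langle p\rangle^2e^{-c(Y^2+V^2)}(t_n(T-t_n))^{-1/4}.
\]
The change of variables contributes $h^2$, and the sum over $n$ is $h^{-1}$ times an integral in time.

For fixed $(t,z,Y,V)$, realize the window with one rescaled Brownian motion for all $h$. The rescaled normal coordinates and the variables $\nabla y\cdot Z_k$ then converge almost surely to a Kolmogorov diffusion and to the integrals in \eqref{kappa}. The discontinuities of $I$ form a null set in the limit. Lemma \ref{expand} and \eqref{expandw}, with $r=h^{1/2}$, produce the factor
\[
c^*(t,z^\flat)H(\hat Y_{-L},-V_{-L})\,c_f(T-t,z)H(\hat Y_L,V_L).
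\]
Translating $Y$ changes the rescaled minimum $\hat m$ and leaves $(\hat Y,V)$ unchanged. Moreover,
\[
\int_{-K}^K\big(\one_{\{\hat m+\Xi_L>\theta\}}-\one_{\{\hat m>0\}}\big)\ud\hat m=[\Xi_L-\theta]_K,
\]
where $[u]_K=\max(-K,\min(u,K))$. Dominated convergence now gives
\[
h^{-3/2}\,\E[f_h(X(T))\Delta_\theta]\to\Lambda(f)\,\E[\Xi_L-\theta]_K .
\]
We combine this with \eqref{err}, \eqref{sandwich} and Lemma \ref{crit}, and let $\epsilon\to0$ and $L\to\infty$. The result is
\[
\limsup_{h\to0}\Big|h^{-3/2}\big(\pi_T^{h,\theta}-\pi_T\big)(f_h)-\Lambda(f)\,\E[\Xi-\theta]_K\Big|\le Ce^{-cK^2}.
\]
For $f_h=\one_D$, this and \eqref{upper} show that $\E[\Xi-\theta]_K$ is bounded in $K$. Hence $\kappa$ is finite, and letting $K\to\infty$ proves the expansion.

\textit{Step 3.} For exact sampling, $\chi=0$, $a=1/12$ and $\Xi=\inf_k\hat Y_k\ge0$. Almost surely $\hat Y_{-1},\hat Y_0,\hat Y_1>0$. Given the path on $[-1,1]$, its two continuations are independent $H$-transforms. By Lemma \ref{kol}(a) and the monotonicity of $H$, an $H$-transform started at $(Y,V)$ stays above a level $\epsilon<Y$ with probability at least $H(Y-\epsilon,V)/H(Y,V)>0$. Thus $\PP(\Xi>0)>0$, and $\kappa>0$ in this case.

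It remains to compare two schemes. As $\kappa$ depends only on $\chi$, we may take $d=1$, $U=0$, $\mathcal O=(-1,1)$ and $X(0)=0$. For $s=(j+u)h$ with $j<n$ and $0\le u<1$,
\[
k^h_{t_n}(s)=k_{t_n}(t_j+\tfrac h2)\big(1+\gamma h(u-\tfrac12)\big)-h\big(u-\tfrac12+\chi(u)\big)+O(h^2).
\]
In $L^2[0,1]$, the function $1+\gamma h(u-\frac12)$ has norm $1+O(h^2)$. The function $u-\frac12+\chi$ is within $O(h)$ of a function of norm $\sqrt a$ orthogonal to it. By Lemma \ref{order2}, outside an event of probability $O(h^2)$, every $Q_n$ is therefore within $h^{7/4}$ of
\[
h^{1/2}\sum_{j<n}k_{t_n}(t_j+\tfrac h2)\,\xi_j+\sqrt a\,h^{3/2}\sum_{j<n}\xi_j',
\]
where the $\xi_j,\xi'_j$ are independent standard Gaussians. By Anderson's inequality \cite{An55}, the probability that this vector lies in a given symmetric convex set is nonincreasing in $a$. The error $h^{7/4}$ is absorbed by changing $\theta$ by $\epsilon$ at the steps $n<N$, and it costs $O(h^{7/4})$ at step $N$, where the density is bounded. For two schemes with $a\le a'$, the expansion with $f=\one_D$ thus gives $\kappa+\epsilon\ge\kappa'-\epsilon$ for every $\epsilon>0$. So $\kappa$ is a nonincreasing function of $a$ alone.\qed

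\section{Convergence of the quasi-stationary distribution}\label{S6}

Take $T=1$, and put $A=S^0_1$ and $A_h=\mathcal K_h^N$. Our estimates for $A_h-A$ are averaged over the initial point. As in the theory of collectively compact approximation \cite{Ans71}, one more application of $A_h$ turns them into convergence in operator norm.

\begin{lem}\label{norm}
Let $\theta\ge0$ and $d_h(x)=\|A_h(x,\cdot)-A(x,\cdot)\|_{TV}$. Then $\int_Dd_h\,\ud\mu\le Ch^{3/2}$, and $\|A_h(A_h-A)\|\to0$.
\end{lem}

\begin{proof}
Start from the normalized restriction of $\mu$ to $D$. Given $X(0)=x$, Proposition \ref{couple} couples the two processes started at $x$. The shift of the boundary at step $N$ matters only if $0<y_N\le\theta h^{3/2}$, which has probability $O(h^{3/2})$. So the first claim follows from \eqref{upper}.

Next, $\|A_h(A_h-A)\|\le\sup_xA_hd_h(x)$. By variation of constants, $Q_N$ is the sum of $q+c_hp$, with $c_h\ge c$, a bounded term, and a Gaussian with bounded variance. Hence $\PP_x(Q_N\in\mathcal O)$ is uniformly small for large $|p|$. For bounded $|p|$, Proposition \ref{couple} gives, uniformly,
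\[
A_hd_h(x)\le\E_x[d_h(X(1));\,X(1)\in D]+o(1).
\]
This tends to zero uniformly, by \eqref{gauss}, the bound $d_h\le2$ and the first claim.
\end{proof}

\textit{Proof of Theorem \ref{qsd}.}
For fixed $k$, Lemma \ref{norm} shows that
\[
A_h^{k+1}-A_hA^k=\sum_{j=0}^{k-1}A_h^{j+1}(A_h-A)A^{k-1-j}\to0
\]
in norm. By \eqref{gap}, the operator $B_h=e^{\lambda(k+1)}A_h^{k+1}$ is then within $Ce^{-ck}+o(1)$ of the rank-one operator $f\mapsto\nu(f)e^\lambda A_h\phi$. The latter is uniformly bounded, and its nonzero eigenvalue tends to $1$. So its resolvent is uniformly bounded on the set $\{z\in\mathbb C:|z|\ge1/2,\ |z-1|\ge1/4\}$.

Fix $k$ large. For small $h$, the resolvent of $B_h$ is also uniformly bounded on that set, and the spectrum of $B_h$ in $\{|z|\ge1/2\}$ consists of one simple positive eigenvalue. The corresponding projection $\Pi_h$ is a norm limit of normalized powers of a positive kernel. Thus $\Pi_hf=\nu_h(f)\phi_h$, where $\nu_h$ is a probability measure and $0\le\phi_h\le C$. Since $\mathcal K_h$ commutes with $\Pi_h$, we have $\mathcal K_h\phi_h=e^{-\lambda_hh}\phi_h$ and $\nu_h\mathcal K_h=e^{-\lambda_hh}\nu_h$. Simplicity of the eigenvalue gives the uniqueness of $\nu_h$.

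As $\nu\le C\mu$, Lemma \ref{norm} gives $\|\nu A_h-e^{-\lambda}\nu\|_{TV}\le Ch^{3/2}$, and hence $\|\nu(B_h-I)\|_{TV}\le Ch^{3/2}$. The resolvent bound on $|z|=1/2$ shows that $B_h-I$ has a uniformly bounded inverse on the range of $I-\Pi_h$. Therefore
\[
\|\nu-\nu(\phi_h)\nu_h\|_{TV}\le Ch^{3/2}.
\]
Comparing total masses, we get $\nu(\phi_h)=1+O(h^{3/2})$ and $\|\nu_h-\nu\|_{TV}\le Ch^{3/2}$.

From $\nu A_h\phi_h=e^{-\lambda_h}\nu(\phi_h)$ we also get $\lambda_h\to\lambda$. Since $\phi_h=e^{\lambda_h}A\phi_h+O(d_h)$, every weak-$*$ limit point $g$ of $\phi_h$ satisfies $g=e^\lambda Ag$ and $\nu(g)=1$. So $\phi_h\to\phi$ weak-$*$, by \eqref{gap}. Apply Theorem \ref{main} with initial law $\nu$ to $f_h=\phi_h\one_{\{y>\theta h^{3/2}\}}$:
\[
e^{-\lambda_h}\nu(\phi_h)=\pi_1^{h,\theta}(f_h)=e^{-\lambda}\nu(f_h)+(\kappa(a)-\theta)h^{3/2}\Lambda(\phi)+o(h^{3/2}).
\]
It remains to check that $\nu(\phi_h-f_h)=o(h^{3/2})$. This is an integral over the layer $0<y\le\theta h^{3/2}$. In this layer, for fixed $z$ and $v>0$, the density of $\nu$, which is proportional to $\phi(x^\flat)$, tends to zero. For fixed $z$ and $v<0$, we have $\phi_h(x)\le C\PP_x(Q_1\in\mathcal O)\to0$. Dominated convergence gives the claim. The expansion of $\lambda_h$ follows, with $\lambda'=e^\lambda\Lambda(\phi)>0$.\qed

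\end{document}
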